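\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[2D Couette flow in critical space]{A short proof of enhanced dissipation for the 2D Couette flow in critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masmoudi and Zhao proved that perturbations of the Couette flow on $\T\times\R$ whose vorticity has size $\epsilon_0\nu^{1/2}$ in $H^{log}_xL^2_y$ undergo enhanced dissipation and inviscid damping. We derive their theorem from one energy inequality, in which the whole nonlinear term is estimated by two pointwise bounds and the Cauchy--Schwarz inequality. The initial velocity need not be small. The same proof gives enhanced dissipation and $L^2$ inviscid damping for vorticity of size $\epsilon_0\nu^{1/2}$ in $L^2$, with no logarithm.
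\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier--Stokes system
\begin{equation}\label{eq:NS}
\pa_tU+U\cdot\nabla U+\nabla P-\nu\Delta U=0,\qquad \nabla\cdot U=0,
\end{equation}
on $\T\times\R$, where $\T=\R/2\pi\Z$ and $0<\nu<1$, near the Couette flow $(y,0)$. Write $U=(y,0)+V$ with $V=(V^1,V^2)$. The vorticity $\om=\pa_xV^2-\pa_yV^1$ of the perturbation solves
\begin{equation}\label{eq:om}
\left\{
\begin{array}{l}
\pa_t\om+y\pa_x\om-\nu\Delta\om=-V\cdot\nabla\om,\\
V=(\pa_y,-\pa_x)(-\Delta)^{-1}\om,\\
\om|_{t=0}=\om_{in}.
\end{array}\right.
\end{equation}
The data are real, with $V_{in},\om_{in}\in L^2$. By a solution we mean the usual global strong solution, for which
\begin{equation}\label{eq:class}
V\in C([0,\infty);H^1)\cap L^2_{loc}([0,\infty);H^2).
\end{equation}
It obeys the enstrophy identity
\begin{equation}\label{eq:enstrophy}
\|\om(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla\om(s)\|_{L^2}^2\,ds=\|\om_{in}\|_{L^2}^2.
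\end{equation}

Let $f_0$ be the average of $f$ in $x$, and let $f_{\neq}=f-f_0$. Solutions of the linearized equation satisfy
\begin{equation}\label{eq:question}
\|\om_{\neq}(t)\|_{L^2}\leq Ce^{-c\nu^{1/3}t}\|\om_{in}\|_{X},\qquad
\|V_{\neq}\|_{L^2_{t,x,y}}\leq C\|\om_{in}\|_{X}
\end{equation}
with $X=L^2$. These two effects are called enhanced dissipation and inviscid damping. The question, as posed in \cite{MZ}, is for which spaces $X\subset L^2$ and exponents $\beta$ they persist for \eqref{eq:om} when $\|\om_{in}\|_X\ll\nu^\beta$.

For Gevrey data, stability holds with $\beta=0$ by Bedrossian, Masmoudi and Vicol \cite{BMV}. For sufficiently regular Sobolev data it holds with $\beta=\frac13$ by Masmoudi and Zhao \cite{MZ2} and Wei and Zhang \cite{WZ}.

For $\beta=\frac12$, Bedrossian, Vicol and Wang \cite{BVW} treated $H^s$ with $s>1$. Masmoudi and Zhao \cite{MZ} then reached the space $H^{log}_xL^2_y$, whose norm is $\|\ln(e+|D_x|)f\|_{L^2}$. Li, Masmoudi and Zhao \cite{LMZ} showed that the exponent $\frac12$ cannot be lowered at this regularity. Results in the same space were obtained for monotone shear flows by Li and Zhao \cite{LZ}, and for forced flows by Masmoudi, Raees and Zhao \cite{MRZ}.

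The purpose of this note is to give a short, self-contained proof of the theorem of \cite{MZ}.

\begin{theorem}\label{thm:main}
There are absolute constants $\epsilon_0,c,C>0$ with the following property. Let $0<\nu<1$ and $\beta\geq\frac12$, and let $\om$ be a solution of \eqref{eq:om} with $\|\om_{in}\|_{H^{log}_xL^2_y}\leq\epsilon_0\nu^\beta$. Then, for all $t\geq0$,
\[
\|\om_{\neq}(t)\|_{H^{log}_xL^2_y}\leq Ce^{-c\nu^{1/3}t}\|\om_{in}\|_{H^{log}_xL^2_y},\qquad
\|\om_0(t)\|_{L^2_y}\leq C\|\om_{in}\|_{L^2_{x,y}},
\]
and
\[
\int_0^\infty\Big(\|V^2_{\neq}\|_{L^\infty_{x,y}}^2
+\big\||D_x|^{\frac12}V^2_{\neq}\big\|_{L^2_xL^\infty_y}^2
+\|\pa_xV^1_{\neq}\|_{L^2_{x,y}}^2\Big)dt
\leq C\|\om_{in}\|_{H^{log}_xL^2_y}^2.
\]
\end{theorem}

This is \cite[Theorem 1.1]{MZ}, except that $\|V_{in}\|_{L^2}$ is also required to be small there.

Our energy estimate uses only the concavity of the logarithm. Call $w:[0,\infty)\to[1,\infty)$ a \emph{weight} if it is concave and $w(0)=1$. Extend it evenly to $\R$ and set $\|f\|_w=\|w(D_x)f\|_{L^2}$.

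\begin{theorem}\label{thm:w}
There is an absolute constant $\epsilon_0>0$ such that, for every $0<\nu<1$ and every weight $w$, each solution of \eqref{eq:om} with $\|\om_{in}\|_w\leq\epsilon_0\nu^{1/2}$ satisfies
\[
\|\om_{\neq}(t)\|_w\leq3e^{-\nu^{1/3}t/18}\|\om_{in}\|_w\quad(t\geq0),\qquad
\int_0^\infty\|\nabla V^2(t)\|_w^2\,dt\leq18\|\om_{in}\|_w^2.
\]
\end{theorem}

Theorem \ref{thm:main} follows from the case $w(k)=\ln(e+|k|)$ and an embedding inequality. Since $\|V_{\neq}\|_{L^2}\leq\|\nabla V^2\|_{L^2}$, the case $w=1$ gives the following.

\begin{corollary}\label{cor:L2}
If $\|\om_{in}\|_{L^2}\leq\epsilon_0\nu^{1/2}$, then \eqref{eq:question} holds with $X=L^2$.
\end{corollary}

For $L^2$ data, \cite{MZ} requires size $\epsilon_0\nu^{1/2}|\ln\nu|^{-1}$. We are not aware of an earlier proof of Corollary \ref{cor:L2}. Note that it makes no claim about the two $L^\infty$ norms in Theorem \ref{thm:main}.

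We now describe the argument. The proof in \cite{MZ} propagates nine estimates through Duhamel's formula. It uses Littlewood--Paley theory, Bony's decomposition, a separate equation for the mean velocity, and an iteration over time intervals of length $\nu^{-1/3}$. The extension \cite{LZ} likewise estimates the nonlinear terms as a forcing in $L^1_tH^{log}_xL^2_y$. We use instead one energy $\cE\approx\|\om_{\neq}\|_w^2$, with dissipation $\cD$, and prove
\begin{equation}\label{eq:key}
\cE'+\cD+\tfrac19\nu^{1/3}\cE\leq C_1\nu^{-1/2}\|\om\|_w\,\cD.
\end{equation}
Two observations lead to this. First, at a frequency $p=(k,\eta)$ with $k\neq0$, the symbol of $\cD$ is the sum of an inviscid damping term and a viscous term, and
\[
\frac{k^2}{|p|^2}+\nu|p|^2\geq2\nu^{1/2}|k|.
\]
This pays for the derivative in the nonlinearity and accounts for the factor $\nu^{-1/2}$. Second, if the velocity has frequency $q$, symmetrizing the transport term replaces the Biot--Savart factor $1/|q|$ by $1/(|q|+|k|)$. Unlike $1/|q|$, this kernel is square integrable over the relevant frequencies, uniformly in $k$. Hence neither the logarithm nor a bound on the mean velocity is needed, and all interactions are estimated at once.

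\begin{remark}
The linear part of the argument is known. The two arctangents in \eqref{eq:A} are ghost weights in the sense of Alinhac \cite{Al}, and they come from Zillinger \cite{Zi}, Bedrossian, Germain and Masmoudi \cite{BGM}, and \cite{BVW}. Adding such weights to form a time-independent multiplier follows Deng, Wu and Zhang \cite{DWZ}. Writing a transport term as a commutator is also standard; see \cite{BM,DWZ}. An inequality of the shape \eqref{eq:key} was proved in a channel by Bedrossian, He, Iyer and Wang \cite{BHIW}, for more regular data. Our contribution is the nonlinear estimate in Lemmas \ref{lem:point} and \ref{lem:nonlin}.
\end{remark}

\section{The linear energy estimate}

For $p=(k,\eta)\in\Z\times\R$ we write $\int dp=\sum_k\int d\eta$ and use the unitary Fourier transform
\[
\wh f(p)=\frac1{2\pi}\int_{\T\times\R}f(x,y)e^{-i(kx+\eta y)}\,dx\,dy.
\]
Fix a bounded weight $w$. Let
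\[
m(s)=5+\arctan s+\arctan(\nu^{1/3}s),\qquad\text{so that}\quad1\leq m\leq9,
\]
and define
\begin{equation}\label{eq:A}
A(p)=w(k)^2\,m(\eta/k),\qquad d(p)=\Big(\frac{k^2}{|p|^2}+\nu|p|^2\Big)^{1/2}\qquad(k\neq0).
\end{equation}
For $k=0$ we set $A(p)=d(p)=0$. The energy and the dissipation are
\[
\cE=\int A\,|\wh\om|^2\,dp,\qquad\cD=\int w(k)^2d(p)^2\,|\wh\om|^2\,dp.
\]
Since $|\wh{V^2}|=|k||p|^{-2}|\wh\om|$, we have
\begin{equation}\label{eq:equiv}
\|\om_{\neq}\|_w^2\leq\cE\leq9\|\om_{\neq}\|_w^2,\qquad\|\nabla V^2\|_w^2\leq\cD.
\end{equation}
The following lemma contains both linear effects.

\begin{lemma}\label{lem:lin}
Let $\om\in C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1)$ solve $\pa_t\om+y\pa_x\om-\nu\Delta\om=F$, where $F\in L^1_{loc}([0,\infty);L^2)$. Then $\cE$ is locally absolutely continuous and, for almost every $t$,
\[
\cE'+\cD+\tfrac19\nu^{1/3}\cE\leq2\Rea\int A\,\wh F\,\overline{\wh\om}\,dp.
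\]
\end{lemma}

\begin{proof}
For almost every $(k,\eta)$, the function $W(t)=\wh\om(t,k,\eta-kt)$ solves the ordinary differential equation
\[
W'+\nu\big(k^2+(\eta-kt)^2\big)W=\wh F(t,k,\eta-kt).
\]
Differentiate $A(k,\eta-kt)|W(t)|^2$ in $t$, and integrate in time and in $(k,\eta)$. All terms are integrable because $A$ and $k\pa_\eta A$ are bounded. We obtain
\[
\cE'+\int\big(k\pa_\eta A+2\nu|p|^2A\big)|\wh\om|^2\,dp=2\Rea\int A\,\wh F\,\overline{\wh\om}\,dp.
\]
Let $k\neq0$ and $s=\eta/k$. Using $m\geq1$, $|p|\geq|s|$, and $\frac1{1+u}+u\geq1$ for $u\geq0$, we find
\begin{align*}
\frac{k\pa_\eta A+2\nu|p|^2A}{w(k)^2}
&\geq\frac1{1+s^2}+\nu|p|^2+\nu^{1/3}\Big(\frac1{1+\nu^{2/3}s^2}+\nu^{2/3}s^2\Big)\\
&\geq d(p)^2+\nu^{1/3}.
\end{align*}
The lemma follows, since $w(k)^2\geq A(p)/9$.
\end{proof}

\section{The nonlinear estimate and the proof of the theorems}

From now on $\om$ is a solution of \eqref{eq:om}. The theorems rest on one proposition.

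\begin{proposition}\label{prop:key}
For every bounded weight $w$, inequality \eqref{eq:key} holds for almost every $t$, with an absolute constant $C_1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:w}]
Take $\epsilon_0=1/(8C_1)$. Suppose first that $w$ is bounded, so that $\|\om(t)\|_w$ is continuous in $t$. On any interval $[0,T]$ on which
\begin{equation}\label{eq:boot}
\|\om(t)\|_w\leq4\epsilon_0\nu^{1/2},
\end{equation}
inequality \eqref{eq:key} gives
\begin{equation}\label{eq:closed}
\cE'+\tfrac12\cD+\tfrac19\nu^{1/3}\cE\leq0.
\end{equation}
By $w(0)=1$, \eqref{eq:enstrophy} and \eqref{eq:equiv}, on the same interval we have
\[
\|\om(t)\|_w^2\leq\|\om(t)\|_{L^2}^2+\cE(t)\leq\|\om_{in}\|_{L^2}^2+\cE(0)\leq10\epsilon_0^2\nu.
\]
This strictly improves \eqref{eq:boot}. By continuity, \eqref{eq:boot} and \eqref{eq:closed} hold on $[0,\infty)$. Thus
\[
\cE(t)\leq e^{-\nu^{1/3}t/9}\cE(0),\qquad\int_0^\infty\cD\,dt\leq2\cE(0),
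\]
and \eqref{eq:equiv} gives both estimates. If $w$ is unbounded, apply them to the weights $\min(w,N)$, $N\geq1$, and let $N\to\infty$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\nu^\beta\leq\nu^{1/2}$, Theorem \ref{thm:w} applies with $w(k)=\ln(e+|k|)$ and gives the decay of $\om_{\neq}$. The bound on $\om_0$ follows from \eqref{eq:enstrophy}. Finally, $V^2_{\neq}=V^2$ and $\pa_xV^1_{\neq}=-\pa_yV^2$. By Lemma \ref{lem:embed} in the appendix, the integrand in the inviscid damping estimate is therefore at most $C\|\nabla V^2\|_w^2$, whose time integral is bounded by Theorem \ref{thm:w}.
\end{proof}

It remains to prove Proposition \ref{prop:key}, for which we need two lemmas. We write
\[
p=(k,\eta),\qquad p'=(k',\eta'),\qquad q=p-p'=(l,\xi),\qquad p\wedge p'=k\eta'-\eta k'.
\]

\begin{lemma}\label{lem:point}
If $k\neq0$, $|k'|\leq|k|$ and $q\neq0$, then
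\begin{align}
\frac{|p\wedge p'|}{|q|}&\leq\tfrac32\,\nu^{-1/2}\,d(p)\big(d(q)+d(p')\big),\label{eq:wedge}\\
|A(p)-A(p')|&\leq66\,w(k)w(l)w(k')\,\frac{|q|}{|q|+|k|}.\label{eq:diff}
\end{align}
\end{lemma}

\begin{proof}
We start with \eqref{eq:wedge}. From $p\wedge p'=l\eta-\xi k$ we get
\[
\frac{|p\wedge p'|}{|q|}\leq\frac{|l|}{|q|}\,|p|+|k|.
\]
The first term is at most $\nu^{-1/2}d(q)d(p)$, because $k\neq0$. For the second, note that $d(p)^2\geq2\nu^{1/2}|k|$ at every frequency, including those with $k=0$. Applying this to $p$, $q$ and $p'$ gives
\[
|k|\leq|k|^{1/2}\big(|l|^{1/2}+|k'|^{1/2}\big)\leq\tfrac12\nu^{-1/2}d(p)\big(d(q)+d(p')\big).
\]
This proves \eqref{eq:wedge}.

We turn to \eqref{eq:diff}. Being concave and positive on $[0,\infty)$, the weight $w$ is nondecreasing and subadditive there, and $w(\theta r)\geq\theta w(r)$ for $0\leq\theta\leq1$. In particular $w(k)\leq w(l)+w(k')\leq2w(l)w(k')$, so it suffices to show that
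\begin{equation}\label{eq:diff2}
|A(p)-A(p')|\leq33\,w(k)^2\,\frac{|q|}{|q|+|k|}.
\end{equation}
If $|q|\geq|k|/2$, this holds because $A(p)$ and $A(p')$ both lie in $[0,9w(k)^2]$.

Let $|q|<|k|/2$. Then $|z_1|\geq|k|/2$ at every point $z=(z_1,z_2)$ of the segment in $\R^2$ from $p$ to $p'$. For $0<a\leq1$ we have
\[
\Big|\nabla_z\arctan\frac{az_2}{z_1}\Big|=\frac{a|z|}{z_1^2+a^2z_2^2}\leq\frac1{|z_1|}.
\]
Taking $a=1$ and $a=\nu^{1/3}$, we get $|m(\eta/k)-m(\eta'/k')|\leq4|q|/|k|$. Moreover, $w(k)\geq w(k')\geq(1-|q|/|k|)\,w(k)$, so that
\[
0\leq w(k)^2-w(k')^2\leq2w(k)^2|q|/|k|.
\]
Since $m\leq9$, these bounds give $|A(p)-A(p')|\leq22\,w(k)^2|q|/|k|$. This implies \eqref{eq:diff2}, because $|q|+|k|\leq\frac32|k|$.
\end{proof}

\begin{lemma}\label{lem:nonlin}
At every time at which $V\in H^2$, the quantity
\[
\cN=2\Rea\int A\;\wh{V\cdot\nabla\om}\;\overline{\wh\om}\,dp
\]
satisfies $|\cN|\leq C_1\nu^{-1/2}\|\om\|_w\,\cD$ with $C_1=160$.
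\end{lemma}

\begin{proof}
The Biot--Savart law reads $\wh V(q)=i(\xi,-l)|q|^{-2}\,\wh\om(q)$. Hence
\[
\cN=\frac1\pi\iint A(p)K(p,p')\,dp\,dp',\qquad
K(p,p')=\frac{p\wedge p'}{|q|^2}\Rea\Big(\wh\om(q)\,\wh\om(p')\,\overline{\wh\om(p)}\Big).
\]
The integral converges absolutely by Young's inequality, since $\wh V\in L^1$, $\om\in H^1$ and $|K|\leq|\wh V(q)|\,|p'||\wh\om(p')|\,|\wh\om(p)|$. As $\om$ is real, we have $\wh\om(-q)=\overline{\wh\om(q)}$, and so $K(p',p)=-K(p,p')$. It follows that
\[
\cN=\frac1{2\pi}\iint\big(A(p)-A(p')\big)K(p,p')\,dp\,dp'.
\]
This integrand is symmetric in $p$ and $p'$, and it vanishes when $k=k'=0$. Therefore
\[
|\cN|\leq\frac1\pi\iint_{k\neq0,\ |k'|\leq|k|}|A(p)-A(p')|\,|K(p,p')|\,dp\,dp'.
\]
Put $f(p)=w(k)|\wh\om(p)|$, so that $\|f\|_{L^2}=\|\om\|_w$ and $\|d\cdot f\|_{L^2}^2=\cD$. Lemma \ref{lem:point} gives
\begin{equation}\label{eq:CS}
|\cN|\leq\frac{99}{\pi\nu^{1/2}}\iint_{k\neq0,\ |k'|\leq|k|}
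\frac{d(p)f(p)}{|q|+|k|}\cdot\big(d(q)+d(p')\big)f(q)f(p')\,dp\,dp'.
\end{equation}
We apply the Cauchy--Schwarz inequality in $(p,p')$ to the two factors. For fixed $p$ with $k\neq0$,
\[
\int_{|k'|\leq|k|}\frac{dp'}{(|q|+|k|)^2}
\leq(2|k|+1)\int_\R\frac{d\xi}{(|\xi|+|k|)^2}=\frac{2(2|k|+1)}{|k|}\leq6.
\]
So the first factor has $L^2$ norm at most $(6\cD)^{1/2}$ on the region of integration. Changing variables from $(p,p')$ to $(q,p')$ shows that the second has $L^2$ norm at most $2\cD^{1/2}\|\om\|_w$. As $198\sqrt6/\pi<160$, the lemma follows from \eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By \eqref{eq:class} and the embedding $H^2\subset L^\infty$, the function $F=-V\cdot\nabla\om$ belongs to $L^1_{loc}([0,\infty);L^2)$. Lemma \ref{lem:lin} applies with right-hand side $-\cN$, and Lemma \ref{lem:nonlin} then yields \eqref{eq:key}.
\end{proof}

\section{Appendix: an embedding inequality}

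This is the only place where the logarithm is needed. Let $\Lambda(r)=\ln(e+|r|)$, and let $\|h\|_{L^2_xL^\infty_y}^2=\int_\T\|h(x,\cdot)\|_{L^\infty_y}^2\,dx$.

\begin{lemma}\label{lem:embed}
If $g\in H^1(\T\times\R)$ and $g_0=0$, then
\[
\|g\|_{L^\infty_{x,y}}+\big\||D_x|^{\frac12}g\big\|_{L^2_xL^\infty_y}\leq C\|\nabla g\|_\Lambda.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\|g\|_{L^\infty}^2\leq\|\wh g\|_{L^1}^2
\leq\|\nabla g\|_\Lambda^2\sum_{k\neq0}\int_\R\frac{d\eta}{(k^2+\eta^2)\Lambda(k)^2}
=\|\nabla g\|_\Lambda^2\sum_{k\neq0}\frac{\pi}{|k|\Lambda(k)^2},
\]
and the last series converges. For the mixed norm, set
\[
\rho(\eta)=\sup_{k\neq0}\frac{|k|}{(k^2+\eta^2)\Lambda(k)^2}\leq1.
\]
Let $|\eta|\geq1$. If $k^2\leq|\eta|$, the quotient is at most $|\eta|^{-3/2}$. If $k^2>|\eta|$, then $\Lambda(k)\geq\frac12\Lambda(\eta)$ and $k^2+\eta^2\geq2|k||\eta|$, so the quotient is at most $2|\eta|^{-1}\Lambda(\eta)^{-2}$. Hence $\rho\in L^1(\R)$. Now use Fourier inversion in $y$, Minkowski's inequality and Parseval's identity in $x$, and then Cauchy--Schwarz in $\eta$:
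\begin{align*}
\big\||D_x|^{\frac12}g\big\|_{L^2_xL^\infty_y}
&\leq\int_\R\Big(\sum_k|k||\wh g(k,\eta)|^2\Big)^{\frac12}d\eta\\
&\leq\int_\R\rho(\eta)^{\frac12}\Big(\sum_k\Lambda(k)^2|p|^2|\wh g(k,\eta)|^2\Big)^{\frac12}d\eta
\leq\|\rho\|_{L^1}^{\frac12}\|\nabla g\|_\Lambda.\qedhere
\end{align*}
\end{proof}

\end{document}
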